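\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\om}{\omega}
\newcommand{\ob}{\bar\omega}
\newcommand{\rs}{\boldsymbol{1}}
\newcommand{\rd}{\boldsymbol{2}}
\newcommand{\rt}{\boldsymbol{3}}

\title{\bf A two-parameter realization of the minimal extended seesaw
with a viable solar mixing angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present a supersymmetric model of the minimal extended seesaw (MES) based on $S_4$, an Abelian shaping symmetry and CP. Its lepton mass matrices contain five real parameters at leading order. Three are the charged-lepton masses. The other two are the active and the sterile neutrino mass scales, and they determine the whole $3+1$ spectrum and mixing matrix. The vacuum alignments are isolated solutions of the $F$-term equations. The neutrino sector has the $\text{TM}_2$ form, and the charged leptons correct it by an amount fixed by their mass ratios. We diagonalise the $4\times4$ mass matrix exactly. For $m_4\gg m_3$ we obtain $m_1=0$, $m_2/m_3=(\sqrt{33}-3)/16$, $\sin^2\theta_{12}=0.3056$, $\sin^2\theta_{13}=0.0221$, $\sin^2\theta_{23}=0.544$, $\delta=213^\circ$, $m_{\beta\beta}=9.9$~meV and $(|U_{e4}|^2,|U_{\mu4}|^2,|U_{\tau4}|^2)=(0.171,0.615,0.214)\,m_3/m_4$. For $m_4\geq20$~eV, all six three-flavour oscillation parameters lie within the $1\sigma$ ranges of two global fits that include the latest JUNO data.
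\end{abstract}

\section{Introduction}

Three-flavour neutrino oscillations are described by two mass-squared differences, three mixing angles and a Dirac phase. Four of these quantities are now known to about $2\%$ or better, and the normal mass ordering is preferred~\cite{nufit,valencia,bari}. The most recent gain in precision comes from JUNO~\cite{juno},
\be\label{eq:juno}
\sin^2\theta_{12}=0.3036\pm0.0064,\qquad
\Delta m^2_{21}=(7.388\pm0.078)\times10^{-5}~\text{eV}^2 .
\ee
The octant of $\theta_{23}$, the phase $\delta$ and the existence of sterile neutrinos remain open questions.

The minimal extended seesaw (MES)~\cite{brz,zhang} explains why a sterile neutrino can be light: its mass is suppressed by the same three heavy states as the active masses. Several flavour models implement this mechanism~\cite{zhang,das,kmg,vien,singh,modular}. The most economical realistic one known to us is the $A_4$ model of Krishnan, Mukherjee and Goswami~\cite{kmg}. It expresses eleven observables through four real parameters, while the later model of Ref.~\cite{vien} uses five. The model of Ref.~\cite{kmg} has $\text{TM}_2$ mixing, $|U_{\alpha2}|^2=1/3$, and predicts $0.340\leq\sin^2\theta_{12}\leq0.342$. This is $5.7\sigma$ above Eq.~(\ref{eq:juno}). Its sterile mass was taken from the short-baseline anomalies, whose $3+1$ interpretation is now strongly constrained~\cite{minos,katrin,microboone}. Its vacuum alignments were characterised by symmetries, and the potential that generates them was left open.

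The solar angle is also a difficulty for the most constrained three-flavour models. The fully constrained mass matrices of Ref.~\cite{khs} have $\text{TM}_2$ mixing. The two-parameter Littlest Seesaw~\cite{littlest} has $\text{TM}_1$ mixing, with $\sin^2\theta_{12}\simeq0.318$, more than $2\sigma$ above Eq.~(\ref{eq:juno}). Its recent modular variants use three parameters~\cite{fixedpoint}. It is known that a charged-lepton rotation can repair the $\text{TM}_2$ prediction~\cite{tm2cl}, but the angle and phase of that rotation are then additional free parameters.

In this paper we construct an MES model that has two neutrino parameters instead of four and agrees with the present data. Two is the minimum if the active and the sterile mass scales are independent. From Ref.~\cite{kmg} we keep the way in which $\text{TM}_2$ mixing arises, namely through a sterile flavon with one vanishing component. We combine it with the old idea that mass ratios determine mixing angles~\cite{gst}, applied to a perturbed democratic charged-lepton mass matrix~\cite{fx}. The vacuum is aligned with the driving fields of Altarelli and Feruglio~\cite{af}. The particular mass matrices, their alignment and the resulting predictions are, to our knowledge, new.

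Section~\ref{sec:mes} recalls the MES. Section~\ref{sec:model} defines the model. In Section~\ref{sec:mass} we diagonalise the mass matrices and derive the observables, which are compared with the data in Section~\ref{sec:pheno}. Section~\ref{sec:conclusion} contains our conclusions. The vacuum is derived in Appendix~\ref{app:vev}, and the approximations are examined in Appendix~\ref{app:approx}.

\section{Minimal extended seesaw}\label{sec:mes}

We write all fermions as left-handed fields. The MES contains the active neutrinos $\nu$, three heavy singlets $N$ and one further singlet $\nu_s$, with the mass terms
\be
\nu^TM_DN+\nu_sM_sN+\tfrac12N^TM_RN .
\ee
Here $M_s$ is a row vector. Integrating out $N$ gives, in the basis $(\nu,\nu_s)$,
\be\label{eq:m44}
M_\nu^{4\times4}=-\begin{pmatrix}M_D\\M_s\end{pmatrix}M_R^{-1}
\begin{pmatrix}M_D^T&M_s^T\end{pmatrix}.
\ee
This matrix has rank three, so one neutrino is massless. It is usually diagonalised by a second expansion in $M_D/M_s$. We shall not need that expansion.

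The mixing matrix is defined by $\nu_\alpha=\sum_iU_{\alpha i}\nu_i$ in the charged-lepton mass basis. We use the ordering $U=R_{34}R_{24}R_{14}R_{23}R_{13}R_{12}$ of complex rotations. The upper-left $3\times3$ block of $U$ is then a lower-triangular matrix times a unitary matrix $\tilde U$. The standard parametrisation of $\tilde U$ defines $\theta_{12}$, $\theta_{13}$, $\theta_{23}$ and $\delta$.

\section{Flavour Structure of the Model}\label{sec:model}

We realise the triplet $\rt$ of $S_4$ by permutations of three components, combined with an even number of sign changes. A doublet $\rd$ is written as $(t_1,t_2,t_3)$ with $t_1+t_2+t_3=0$, and only the permutations act on it. The singlet $\rs'$ is the sign of the permutation. We have $\rt\otimes\rt=\rs\oplus\rd\oplus\rt\oplus\rt'$ and $\rd\otimes\rd=\rs\oplus\rs'\oplus\rd$. The contractions that we need are
\begin{align}
\rs:&\quad x\cdot y=x_1y_1+x_2y_2+x_3y_3,\\
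\rd:&\quad (xy)_{\rd}=(x_1y_1,x_2y_2,x_3y_3)-\tfrac13(x\cdot y)(1,1,1),\\
\rt:&\quad (xy)_{\rt}=(x_2y_3+x_3y_2,\;x_3y_1+x_1y_3,\;x_1y_2+x_2y_1),\\
\rs':&\quad x\wedge y=x_1y_2-x_2y_1 .
\end{align}
The first two apply to a pair of triplets or a pair of doublets. The third applies to triplets and the fourth to doublets.

\begin{table}[t]
\centering
\begin{tabular}{|c|cccc|ccccccc|}
\hline
 &$L$&$E$&$N$&$\nu_s$&$\rho$&$\phi_l$&$\eta$&$\chi$&$\phi_s$&$q$&$r$\\ \hline
$S_4$&$\rt$&$\rt$&$\rt$&$\rs$&$\rt$&$\rt$&$\rs$&$\rd$&$\rt$&$\rd$&$\rd$\\
$C_{12}$&1&$-1$&$-1$&1&0&0&0&2&0&0&0\\
$C_6^{(1)}$&0&$-2$&0&0&1&0&2&0&0&0&0\\
$C_6^{(2)}$&0&0&0&0&0&1&$-1$&0&0&0&0\\
$C_6^{(3)}$&0&0&0&$-1$&0&0&0&0&1&0&0\\
$C_6^{(4)}$&0&0&0&0&0&0&0&0&0&1&0\\
$C_6^{(5)}$&0&0&0&0&0&0&0&0&0&0&1\\
$U(1)_R$&1&1&1&1&0&0&0&0&0&0&0\\ \hline
\end{tabular}
\caption{Representations and additive charges of the matter fields and the flavons. $E$ denotes the charged-lepton singlets. The Higgs doublets $H_{u,d}$ are neutral under all these groups.}
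\label{tab:fields}
\end{table}

The superfields are listed in Table~\ref{tab:fields}. The Abelian group was chosen to make the list of allowed operators easy to check, and we have not tried to minimise it. There is no new gauge symmetry. We impose CP, which acts as complex conjugation in this basis, so all couplings are real.

The Abelian group contains an element that multiplies every flavon by $e^{i\pi/3}$. The charges of an operator therefore fix its number of flavons modulo six. At the lowest order in each sector, the most general superpotential is
\begin{align}\label{eq:W}
W_Y={}&\frac{H_d}{\Lambda^2}\Big[y_1(L\cdot E)(\rho\cdot\rho)+y_2(L\cdot\rho)(E\cdot\rho)
+y_3(LE)_{\rd}\cdot(\rho\rho)_{\rd}+y_4\,\eta\,\phi_l\cdot(LE)_{\rt}\Big]\nonumber\\
&+\epsilon_Ny_D\,(L\cdot N)H_u+\tfrac12\epsilon_N^2y_R\,\chi\cdot(NN)_{\rd}
+\epsilon_N\epsilon_sy_s\,\nu_s(N\cdot\phi_s),
\end{align}
where $\Lambda$ is the cut-off. The first three terms exhaust the contractions of $LE$ with the symmetric product $\rho\rho=\rs\oplus\rd\oplus\rt$. Each of the other terms has a unique contraction. Corrections to any term require six more flavons.

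We assume that every $N$ and every $\nu_s$ comes with a small factor, $\epsilon_N$ or $\epsilon_s$, as it would with an approximate chiral symmetry. These factors only set mass scales. The operators that the MES omits are $LLH_uH_u$, $L\nu_sH_u$ and $\nu_s\nu_s$. They require the insertions $\chi^5$, $\phi_s\chi^5$ and $\phi_s^2\chi^5$ respectively. Each is therefore smaller than the corresponding entry of Eq.~(\ref{eq:m44}) by $\langle\chi\rangle^6/\Lambda^6$.

Let $\om=e^{2\pi i/3}$ and $\ob=\om^2$. In Appendix~\ref{app:vev} we show that the flavon potential has an isolated supersymmetric minimum with the vacuum expectation values (VEVs)
\begin{gather}
\langle\rho\rangle=v_\rho(1,1,1),\qquad
\langle\phi_l\rangle=v_l(1,\om,\ob),\qquad
\langle\eta\rangle=v_\eta,\label{eq:vev1}\\
\langle\chi\rangle=v_\chi(1,-2,1),\qquad
\langle\phi_s\rangle=v_s(e^{-i\theta},0,e^{i\theta}).\label{eq:vev2}
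\end{gather}
All the $v$'s are real. The angle $\theta$ does not depend on any coupling:
\be\label{eq:C}
C\equiv-\cos2\theta=\frac{\sqrt{33}-3}{8}=0.34307,\qquad\theta=55.032^\circ .
\ee
The doublets $q$ and $r$ serve only to fix this angle.

\section{Mass Matrices and Observables}\label{sec:mass}

We begin with the charged leptons. Introduce the orthonormal vectors
\be
f_1=\tfrac1{\sqrt3}(1,\om,\ob)^T,\qquad
f_2=\tfrac1{\sqrt3}(1,\ob,\om)^T,\qquad
f_3=\tfrac1{\sqrt3}(1,1,1)^T .
\ee
They satisfy
\be
I=f_1f_2^T+f_2f_1^T+f_3f_3^T,\qquad
\begin{pmatrix}0&\ob&\om\\\ob&0&1\\\om&1&0\end{pmatrix}
=2f_2f_2^T-f_1f_3^T-f_3f_1^T .
\ee
The $y_3$ term vanishes in the vacuum. The charged-lepton mass matrix is therefore $M_l=\sum_{jk}\hat M_{jk}f_jf_k^T$, where
\be\label{eq:Ml}
\hat M=\begin{pmatrix}0&b&-c\\b&2c&0\\-c&0&a\end{pmatrix},\qquad
(a,b,c)=\frac{v_d}{\Lambda^2}\big(3(y_1+y_2)v_\rho^2,\;3y_1v_\rho^2,\;y_4v_\eta v_l\big)
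\ee
and $v_{u,d}=\langle H_{u,d}^0\rangle$. The matrix $\hat M$ is real and symmetric, with eigenvalues $\lambda_\alpha=\pm m_\alpha$. Their elementary symmetric polynomials are
\be
e_1=a+2c,\qquad e_2=2ac-b^2-c^2,\qquad e_3=-ab^2-2c^3 .
\ee
Eliminating $a$ and $b$, we find
\be\label{eq:cubic}
12c^3-9e_1c^2+2(e_1^2+e_2)c-e_1e_2+e_3=0,\qquad
a=e_1-2c,\qquad b^2=-\frac{e_3+2c^3}{a}.
\ee
Thus the three masses determine $\hat M$ up to discrete choices. We take $(\lambda_e,\lambda_\mu,\lambda_\tau)=(m_e,-m_\mu,m_\tau)$ and $b>0$. The lepton doublets in the mass basis are $L_\alpha=\sum_jO_{\alpha j}\,(f_j\cdot L)$, where the rows of the orthogonal matrix $O$ are the normalised eigenvectors
\be\label{eq:O}
(O_{\alpha1},O_{\alpha2},O_{\alpha3})\propto
\Big(1,\;\frac{b}{\lambda_\alpha-2c},\;\frac{c}{a-\lambda_\alpha}\Big).
\ee
We write the electron row as $(1,\kappa_\mu,\kappa_\tau)$ before normalisation. For orientation,
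\be
\kappa_\mu\simeq\sqrt{\frac{m_\mu}{4m_\tau}+\frac{m_e}{m_\mu}},\qquad
\kappa_\tau\simeq-\frac{m_\mu}{2m_\tau},
\ee
but we use the exact expressions throughout.

The second line of Eq.~(\ref{eq:W}) gives the neutrino mass matrices
\be\label{eq:numatrices}
M_D=m_DI,\qquad M_R=M\,\text{diag}(1,-2,1),\qquad
M_s=\mu\,(e^{-i\theta},0,e^{i\theta}),
\ee
with $m_D=\epsilon_Ny_Dv_u$, $M=\epsilon_N^2y_Rv_\chi$ and $\mu=\epsilon_N\epsilon_sy_sv_s$. All three can be made positive by flavour-independent rephasings. Eq.~(\ref{eq:m44}) depends on only two combinations of them,
\be
m=\frac{m_D^2}{M},\qquad\tan\vartheta=\frac{m_D}{\sqrt2\,\mu}.
\ee
To diagonalise it, expand $\nu=n\,\nu_n+(0,1,0)^T\nu_2+k\,\nu_k$ with the orthonormal vectors
\be
n=\tfrac1{\sqrt2}(e^{-i\theta},0,e^{i\theta})^T,\qquad
k=\tfrac i{\sqrt2}(e^{-i\theta},0,-e^{i\theta})^T .
\ee
Their bilinear products are $n\cdot n=-C$, $k\cdot k=C$ and $n\cdot k=\sin2\theta$. Define also
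\be
\nu_1=\cos\vartheta\,\nu_n-\sin\vartheta\,\nu_s,\qquad
\nu_h=\sin\vartheta\,\nu_n+\cos\vartheta\,\nu_s .
\ee
The heavy fields couple to $m_D\nu+M_s^T\nu_s=m_D[\,n\,\nu_h/\sin\vartheta+(0,1,0)^T\nu_2+k\,\nu_k]$. The light mass terms are then
\be\label{eq:light}
-\frac m2\left[-\frac12\nu_2^2+C\nu_k^2+\frac{2\sin2\theta}{\sin\vartheta}\,\nu_k\nu_h
-\frac{C}{\sin^2\vartheta}\,\nu_h^2\right].
\ee
Hence $m_1=0$ and $m_2=m/2$. The $(\nu_k,\nu_h)$ block of the bracket, multiplied by $m$, is real and has eigenvalues $m_3$ and $-m_4$. Its determinant and trace give
\be
m_3m_4=\frac{m^2}{\sin^2\vartheta},\qquad m_4-m_3=Cm\cot^2\vartheta .
\ee
Eliminating $m$ and $\vartheta$, we obtain the mass sum rule
\be\label{eq:sumrule}
\frac{m_2}{m_3}=\frac{Cm_4+2m_2}{2(m_4+2Cm_2)}
\;\xrightarrow{\;m_4\gg m_3\;}\;\frac{\sqrt{33}-3}{16}.
\ee
The massless state is $\nu_1$, so the ordering is normal.

The remaining eigenstates are $\nu_3=\cos\psi\,\nu_k+\sin\psi\,\nu_h$ and $\nu_4=-\sin\psi\,\nu_k+\cos\psi\,\nu_h$, with $0<\psi<\pi/2$. The $\nu_k^2$ coefficient gives $Cm=m_3\cos^2\psi-m_4\sin^2\psi$. Both angles can thus be written in terms of the masses,
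\be\label{eq:angles}
\sin^2\vartheta=\frac{4m_2^2}{m_3m_4},\qquad
\sin^2\psi=\frac{m_3-2Cm_2}{m_3+m_4}.
\ee

Taking the products of the $f_j$ with $n$, $(0,1,0)^T$ and $k$, we arrive at the full mixing matrix,
\be\label{eq:U}
U=\begin{pmatrix}V&0\\0&1\end{pmatrix}
\begin{pmatrix}
\cos\vartheta&0&\sin\vartheta\sin\psi&\sin\vartheta\cos\psi\\
0&1&0&0\\
0&0&\cos\psi&-\sin\psi\\
-\sin\vartheta&0&\cos\vartheta\sin\psi&\cos\vartheta\cos\psi
\end{pmatrix},
\ee
where
\be\label{eq:V}
V=\sqrt{\frac23}\;O\;\text{diag}(\om,\ob,1)
\begin{pmatrix}
\cos(\theta+\frac{2\pi}3)&\frac1{\sqrt2}&\sin(\theta+\frac{2\pi}3)\\[2pt]
\cos(\theta-\frac{2\pi}3)&\frac1{\sqrt2}&\sin(\theta-\frac{2\pi}3)\\[2pt]
\cos\theta&\frac1{\sqrt2}&\sin\theta
\end{pmatrix}.
\ee
We have omitted the Majorana factor $\text{diag}(1,1,i,1)$, which makes all masses positive. Eqs.~(\ref{eq:sumrule})--(\ref{eq:V}) hold to all orders in $M_D/M_s$.

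The matrix $V$ has no free parameter once the charged-lepton masses are given. Its last factor has the $\text{TM}_2$ form. The usual $\text{TM}_2$ relation is replaced by
\be\label{eq:Ue2}
|U_{e2}|^2=\frac13\left(1-\frac{\kappa_\mu+\kappa_\tau+\kappa_\mu\kappa_\tau}
{1+\kappa_\mu^2+\kappa_\tau^2}\right),
\ee
which is independent of both neutrino parameters.

For small $x=m_3/m_4$, Eq.~(\ref{eq:angles}) gives $\vartheta\simeq C\sqrt x$ and $\psi\simeq\sqrt x\sin2\theta$. The active-sterile mixing becomes
\be\label{eq:U4}
U_{\alpha4}=\sqrt x\,\big(C\,V_{\alpha1}-\sin2\theta\;V_{\alpha3}\big)+\mathcal O(x^{3/2}).
\ee
Finally, for $m_4\ll100$~MeV the neutrinoless double-beta decay mass is the modulus of the $ee$ entry of Eq.~(\ref{eq:m44}). The active block of that matrix is $-m\,[I-\frac32\text{diag}(0,1,0)]$ in the $S_4$ basis, so
\be\label{eq:mbb}
m_{\beta\beta}=2m_2\left|\,2O_{e1}O_{e2}+O_{e3}^2-\tfrac32V_{e2}^2\right| .
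\ee

\section{Phenomenology and Predictions}\label{sec:pheno}

All numbers in this section follow by direct substitution in the formulae above. We use the running masses at $M_Z$~\cite{masses}, for which $m_e/m_\tau=2.795\times10^{-4}$ and $m_\mu/m_\tau=0.05887$. The cubic in Eq.~(\ref{eq:cubic}) then has one real root, and
\be
(a,b,c)=(0.999166,\;0.0080420,\;-0.0288783)\,m_\tau .
\ee
This gives $\kappa_\mu=0.13857$, $\kappa_\tau=-0.02891$ and
\be
O=\begin{pmatrix}
0.99013&0.13720&-0.02863\\
-0.13715&0.99054&0.00374\\
0.02887&0.00022&0.99958
\end{pmatrix}.
\ee
By Eq.~(\ref{eq:Ue2}), $|U_{e2}|^2$ is lowered from $1/3$ to $0.2988$. Eq.~(\ref{eq:V}) yields
\be\label{eq:Vnum}
V=\begin{pmatrix}
0.3656-0.7385i&-0.3420+0.4265i&-0.0034+0.1485i\\
-0.2251-0.1997i&-0.2442-0.5638i&0.3738+0.6262i\\
0.4795-0.0204i&0.5687+0.0143i&0.6679+0.0019i
\end{pmatrix},
\ee
with the Jarlskog invariant $\text{Im}(V_{e2}V_{\mu3}V_{e3}^*V_{\mu2}^*)=-0.0182$. Including the first order in $x$, which is derived in Appendix~\ref{app:approx}, we obtain
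\begin{align}
\sin^2\theta_{12}&=0.3056+0.025\,x,&\sin^2\theta_{13}&=0.02207-0.087\,x,\label{eq:pred1}\\
\sin^2\theta_{23}&=0.5439-0.26\,x,&\delta&=213.1^\circ+44^\circ x,\label{eq:pred2}
\end{align}
and, from Eq.~(\ref{eq:sumrule}),
\be
\frac{\Delta m^2_{21}}{\Delta m^2_{31}}=\frac{21-3\sqrt{33}}{128}\,
\big[1+2(1-C^2)x\big]=0.029424\,(1+1.76\,x).
\ee

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|cc|cc|}
\hline
&$m_4=20$ eV&$x\to0$&NuFit 7.0~\cite{nufit}&Ref.~\cite{valencia}\\ \hline
$\sin^2\theta_{12}$&0.3056&0.3056&$0.3039^{+0.0054}_{-0.0055}$&$0.3033^{+0.0057}_{-0.0056}$\\
$\sin^2\theta_{13}$&0.02186&0.02207&$0.02240^{+0.00052}_{-0.00057}$&$0.02212^{+0.00054}_{-0.00055}$\\
$\sin^2\theta_{23}$&0.543&0.544&$0.480^{+0.076}_{-0.015}$&$0.546^{+0.017}_{-0.024}$\\
$\delta/^\circ$&213&213&$207^{+24}_{-38}$&$194^{+22}_{-20}$\\
$\Delta m^2_{21}/10^{-5}\,\text{eV}^2$&7.44&7.40&$7.451^{+0.071}_{-0.069}$&$7.42\pm0.07$\\
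$\Delta m^2_{31}/10^{-3}\,\text{eV}^2$&2.516&2.516&$2.514\pm0.015$&$2.506^{+0.016}_{-0.014}$\\ \hline
\end{tabular}
\caption{The model with the input $m_3=50.16$~meV, compared with the $1\sigma$ ranges for normal ordering. The NuFit column is the variant ``with ATM-IC23''.}
\label{tab:fit}
\end{table}

Table~\ref{tab:fit} compares these results with the data. The single choice $m_3=50.16$~meV places all six observables inside the $1\sigma$ ranges of both fits for $m_4\geq20$~eV. The same holds for the fit of Ref.~\cite{bari}, except that $\theta_{23}$ lies in its $2\sigma$ range. The second NuFit variant prefers the lower octant more strongly, and our $\theta_{23}$ lies between its $1\sigma$ and $3\sigma$ limits. These are comparisons with one-dimensional intervals from three-flavour fits, and they do not replace a global $3+1$ analysis.

For the sterile sector, Eq.~(\ref{eq:U4}) gives
\be\label{eq:sterile}
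|U_{e4}|^2=0.171\,\frac{m_3}{m_4},\qquad
|U_{\mu4}|^2=0.615\,\frac{m_3}{m_4},\qquad
|U_{\tau4}|^2=0.214\,\frac{m_3}{m_4}.
\ee
At $m_4=20$~eV these are $4.3\times10^{-4}$, $1.5\times10^{-3}$ and $5.4\times10^{-4}$. The first is below $10^{-3}$, the smallest mixing included in the KATRIN search~\cite{katrin}. The second is below the limits from $\nu_\mu$ disappearance, which are of order $10^{-2}$~\cite{minos}.

A lighter sterile neutrino reduces $\theta_{13}$. The NuFit $3\sigma$ limit $\sin^2\theta_{13}>0.02069$ implies $x\lesssim0.016$, that is,
\be
m_4\gtrsim3~\text{eV},\qquad 4|U_{e4}|^2|U_{\mu4}|^2\lesssim10^{-4}.
\ee
The model therefore cannot explain the LSND and MiniBooNE excesses, and it is consistent with the null result of MicroBooNE~\cite{microboone}.

The absolute mass observables are
\be
m_1+m_2+m_3=58.8~\text{meV},\qquad m_{\beta\beta}=1.146\,m_2=9.9~\text{meV}.
\ee
With only three neutrinos and $m_1=0$, $m_{\beta\beta}$ cannot exceed about $4$~meV. The excess comes from $\nu_4$. It persists as $m_4$ grows, because $m_4U_{e4}^2$ tends to a constant.

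\section{Discussion and Conclusion}\label{sec:conclusion}

We have constructed an MES model in which the eleven observables studied in Ref.~\cite{kmg} depend on two real parameters. Both are mass scales. The reduction is possible because each of $M_D$, $M_R$ and $M_s$ comes from a single invariant, so no ratio of couplings enters their flavour structure. The departure from $\text{TM}_2$ mixing that JUNO requires costs no parameter, because the three couplings in $M_l$ are fixed by the charged-lepton masses. CP is broken spontaneously, and the alignments follow from an explicit superpotential.

One angle, $\theta$, controls both $m_2/m_3$ and $\theta_{13}$. This link can be tested without using Eq.~(\ref{eq:C}). If $\theta$ is left free and $x\to0$, the NuFit mass splittings give $-\cos2\theta=2m_2/m_3=0.344\pm0.002$. Eq.~(\ref{eq:V}) then yields $\sin^2\theta_{13}=0.0219\pm0.0002$, in agreement with the measured value.

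The small number of continuous parameters has a price. The model needs supersymmetry and a sizeable flavon sector. It accommodates the charged-lepton hierarchy and the factors $\epsilon_{N,s}$ without explaining them. Its fields, its vacuum among the degenerate ones and the signs below Eq.~(\ref{eq:cubic}) were chosen with the present data in view. Table~\ref{tab:fit} thus shows that the model is viable, but it is not independent evidence for it. Also, a light sterile neutrino with the mixing (\ref{eq:sterile}) would be produced abundantly in the standard early universe. As in other MES models, a low reheating temperature or additional interactions are needed, and we have not studied them here.

There is almost no freedom left to adjust the predictions. The model would be excluded by the lower octant of $\theta_{23}$, by a CP-conserving or maximally CP-violating phase, or by an established ratio $\Delta m^2_{21}/\Delta m^2_{31}$ below $0.0294$. JUNO, DUNE and Hyper-Kamiokande can carry out these tests.

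\appendix
\section{Deriving the flavon VEVs}\label{app:vev}

Following Ref.~\cite{af}, we introduce driving fields of $R$-charge two, which enter the superpotential linearly:
\begin{align}\label{eq:Wd}
W_d={}&g_1D_1\cdot(\rho\rho)_{\rd}+g_2D_2\,\phi_l\cdot\phi_l+g_3D_3\,\phi_l\cdot\rho
+\frac{g_4}{\Lambda}D_4\;\chi\wedge(\chi\chi)_{\rd}\nonumber\\
&+\frac1\Lambda\Big[g_5D_5\,\phi_{s1}\phi_{s2}\phi_{s3}
+g_6D_6\;q\wedge(\phi_s\phi_s)_{\rd}
+g_7D_7\;r\wedge(\phi_s\rho)_{\rd}
+g_8D_8\;r\cdot(qq)_{\rd}\Big]\nonumber\\
&+\sum_{j=1}^7X_j\Big(\frac{P_j}{\Lambda^4}-\xi_j\Big).
\end{align}
The field $D_1$ is a doublet, $D_{4,6,7}$ transform as $\rs'$, and the others are $S_4$ singlets. Each $D_i$ has the Abelian charges opposite to those of the monomial it multiplies. The $X_j$ are neutral, the $\xi_j$ are real constants, and the $P_j$ are general real combinations of the neutral invariants of degree six. We set the Higgs and matter fields to zero at this scale.

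This is the complete lowest-order superpotential. A monomial $\rho^i\phi_l^j\eta^k$ has the charges $(i+2k,\,j-k)$ under $C_6^{(1)}\times C_6^{(2)}$, and each other flavon has its own cyclic factor. In the first two lines, the only alternative monomial of the same degree and charges is therefore $\phi_l\eta$ in place of $\rho\rho$. It is a triplet and cannot couple to $D_1$. Each displayed monomial has just one contraction in the required representation. The next terms contain six more flavons.

We now solve the $F$-term equations of the driving fields with all flavons non-zero.

The $D_1$ equations give $\rho_1^2=\rho_2^2=\rho_3^2$, so $\rho\propto(1,1,1)$ up to $S_4$. The $D_2$ and $D_3$ equations then give $\phi_l\propto(1,\om,\ob)$ or its conjugate. The $D_4$ equation reads $(\chi_1-\chi_2)(\chi_2-\chi_3)(\chi_3-\chi_1)=0$, so $\chi$ is proportional to a permutation of $(1,-2,1)$.

The $D_5$ equation makes one component of $\phi_s$ vanish, and we take $\phi_s\propto(1,0,z)$. The $D_6$ and $D_7$ equations make $q$ parallel to $(\phi_s\phi_s)_{\rd}$ and $r$ parallel to $(\phi_s\rho)_{\rd}$:
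\be
q\propto(2-z^2,\;-1-z^2,\;2z^2-1),\qquad r\propto(2-z,\;-1-z,\;2z-1).
\ee
The $D_8$ equation is $\sum_iq_i^2r_i=0$, or
\begin{align}
0&=(2-z^2)^2(2-z)-(1+z^2)^2(1+z)+(2z^2-1)^2(2z-1)\nonumber\\
&=3(1+z)(2z^4-3z^3+z^2-3z+2).
\end{align}
With $w=z+1/z$, the quartic factor vanishes when $2w^2-3w-3=0$, that is, for $w=(3\pm\sqrt{33})/4$. There are five simple roots in total. Three are real: $z=-1$ and the two with $w>2$. The other two are
\be
z=e^{\pm2i\theta},\qquad\cos2\theta=\frac{3-\sqrt{33}}8 .
\ee
This proves Eq.~(\ref{eq:C}). Up to conjugation, it is the only complex solution.

At every step we have selected a simple root, given the directions found before. The Jacobian of the nine $D$-equations with respect to the nine direction variables is therefore block triangular and non-singular. No coupling enters the directions.

It remains to fix the seven normalisations. We write $\langle q\rangle=v_q(\hat s\hat s)_{\rd}$ and $\langle r\rangle=v_r(\hat s\hat\rho)_{\rd}$, where $\hat s=(e^{-i\theta},0,e^{i\theta})$ and $\hat\rho=(1,1,1)$. The neutral monomials of degree six are the sixth powers of single flavons, together with $\rho^4\phi_l\eta$, $\rho^2\phi_l^2\eta^2$ and $\phi_l^3\eta^3$. For real $v$'s, complex conjugation acts on $(\rho,\phi_l,\eta)$ as the permutation $(23)$, and on each of $\chi,\phi_s,q,r$ as $(13)$. All the invariants of degree six are then real. The conditions $P_j=\xi_j\Lambda^4$ are thus seven real equations for seven real unknowns.

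Consider first the special couplings for which the $P_j$ are
\be
(\rho\cdot\rho)^3,\quad(\phi_{l1}\phi_{l2}\phi_{l3})^2,\quad\eta^6,\quad
(\chi\cdot\chi)^3,\quad(\phi_s\cdot\phi_s)^3,\quad(q_1q_2q_3)^2,\quad(r_1r_2r_3)^2 .
\ee
Each is a non-zero multiple of the sixth power of one $v$. Any set of non-zero real $v$'s is then a solution for suitable $\xi_j$, with a non-singular diagonal Jacobian. By the implicit function theorem, a real solution persists in an open neighbourhood of these couplings.

The full $16\times16$ Jacobian of the driving equations with respect to the flavon components is now non-singular. The flavon $F$-terms are linear in the driving fields, with the transpose of this Jacobian as their coefficient matrix. They vanish precisely when all driving fields vanish. Hence Eqs.~(\ref{eq:vev1})--(\ref{eq:C}) describe an isolated zero-energy minimum, in which all flavons and driving fields are massive.

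\section{Verification of approximations}\label{app:approx}

\paragraph{Expansion in $m_3/m_4$.}
The first row of $\tilde U$ is proportional to the first row of the active block of $U$. Its third row is orthogonal to the first two rows of that block. Eq.~(\ref{eq:U}) and the unitarity of $V$ give, exactly,
\begin{align}
(\tilde U_{ei})&\propto\big(\cos\vartheta\,V_{e1},\;V_{e2},\;
\cos\psi\,V_{e3}+\sin\vartheta\sin\psi\,V_{e1}\big),\\
(\tilde U_{\tau i})&\propto\big(V_{\tau1}/\cos\vartheta-\tan\vartheta\tan\psi\,V_{\tau3},\;
V_{\tau2},\;V_{\tau3}/\cos\psi\big).
\end{align}
At first order, $\vartheta^2=0.1177x$, $\psi^2=0.8823x$ and $\vartheta\psi=0.3222x$. From Eq.~(\ref{eq:Vnum}), $\text{Re}(V_{e3}V_{e1}^*)=-0.1109$ and $\text{Re}(V_{\tau3}V_{\tau1}^*)=0.3202$. After normalising the rows we find
\be
\tan^2\theta_{12}=\frac{|V_{e2}|^2}{|V_{e1}|^2}(1+0.1177x),\quad
|\tilde U_{e3}|^2=0.02207-0.087x,\quad
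|\tilde U_{\tau3}|^2=0.4461+0.298x .
\ee
With $s_{ij}=\sin\theta_{ij}$ and $c_{ij}=\cos\theta_{ij}$, the phase follows from
\begin{align}
-s_{12}c_{12}s_{23}c_{23}s_{13}c_{13}^2\,e^{i\delta}
&=\tilde U_{e2}\tilde U_{\tau3}\tilde U_{e3}^*\tilde U_{\tau2}^*
+c_{23}^2|\tilde U_{e2}\tilde U_{e3}|^2\nonumber\\
&=0.02793+0.01820i-(0.0648+0.0114i)\,x .
\end{align}
These relations give Eqs.~(\ref{eq:pred1}) and (\ref{eq:pred2}). For $m_4\geq20$~eV the neglected terms are of order $x^2<10^{-5}$.

\paragraph{Mass scales and higher-order operators.}
For couplings of order one, $m=17$~meV corresponds to $v_\chi\sim10^{15}$~GeV. A sterile mass of $20$~eV corresponds to $\epsilon_sv_s\sim10$~TeV. The factor $\epsilon_N$ cancels in the light masses and only sets $M$. Corrections to Eq.~(\ref{eq:m44}) are of relative order $m_4/M$.

The tau mass requires $v_\rho^2/\Lambda^2\simeq3\times10^{-3}/(y_2\cos\beta)$, where $\tan\beta=v_u/v_d$. If the other VEVs are comparable, the higher-order superpotential terms are of relative order $v^6/\Lambda^6\lesssim10^{-6}$ at small $\tan\beta$. We have assumed canonical kinetic terms. The symmetries allow K\"ahler corrections of order $v^2/\Lambda^2$. With coefficients of order one, they could shift $\theta_{13}$ by an amount comparable to its present experimental error.

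\paragraph{Radiative corrections.}
Our results are derived at tree level. Flavour-dependent running is of order $y_\tau^2\ln(\Lambda/M_Z)/16\pi^2\sim2\times10^{-5}/\cos^2\beta$. The $Z$ and Higgs loops correct the active block of Eq.~(\ref{eq:m44}). For a heavy state of mass $M_i$, their size relative to the tree-level contribution is~\cite{loops}
\be
\frac{3M_Z^2\,\ell(M_i^2/M_Z^2)+M_h^2\,\ell(M_i^2/M_h^2)}{16\pi^2\,(246~\text{GeV})^2},
\qquad\ell(y)=\frac{y\ln y}{y-1}.
\ee
This is below $2\times10^{-4}$ for $M_i\leq10$~GeV, which corresponds to $\epsilon_N\lesssim10^{-7}$. Our precise numbers refer to this regime, with superpartner thresholds neglected. For heavy masses above the electroweak scale the correction reaches the percent level or more and would have to be included.

\end{document}
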